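\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\fpr}[2]{\genfrac{[}{]}{}{}{#1}{#2}_4}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CL}{Cl}
\DeclareMathOperator{\rk}{rk}
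\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title{Kuroda's unit index and a conjecture of Chan and Milovic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d$ be squarefree with $t$ prime factors, and let $Q(K)$ be the unit index in Kuroda's class number formula for $K=\QQ(\sqrt d,\sqrt p)$. Chan and Milovic conjectured that $Q(K)=2$ for a proportion $2^{1-t}$ of the primes $p$ in certain families where the quadratic subfields have $4$-rank zero. We prove the conjecture, for a larger class of $d$ and with an explicit governing field. When $\QQ(\sqrt{dp})$ has positive $4$-rank, we relate $Q(K)$ to a spin symbol and obtain further densities by proving that this symbol oscillates.
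\end{abstract}

\section{Introduction}
Let $K$ be a real biquadratic field with quadratic subfields $k_1,k_2,k_3$. Kuroda's formula \cite{Kuroda,Kubota} for its class number reads
\[
h(K)=\tfrac14\,Q(K)\,h(k_1)h(k_2)h(k_3),\qquad Q(K)=[\OO_K^\times:\OO_{k_1}^\times\OO_{k_2}^\times\OO_{k_3}^\times].
\]
Chan and Milovic \cite{CM} took $K=\QQ(\sqrt d,\sqrt p)$, with $d$ fixed and $p$ a varying prime. They asked how often $Q(K)$ takes each value, and whether it is determined by the splitting of $p$ in a fixed number field.

We begin with some notation. Put $\K_n=\QQ(\sqrt n)$ and $\K_{d,p}=\QQ(\sqrt d,\sqrt p)$. Let $\eps_n>1$ be the fundamental unit of $\K_n$, let $\CL^+(n)$ be the $2$-part of its narrow class group, and write $\rk_{2^j}$ for the $2^j$-rank. Throughout, $d=q_1\cdots q_t>1$ is squarefree, $p\nmid 2d$ is a prime, $i=\sqrt{-1}$, and $\phi_d(p)=Q(\K_{d,p})$. We call $\phi_d$ \emph{Frobenian} on a set of primes if, with finitely many exceptions, its values there depend only on the Frobenius class of $p$ in some finite normal extension of $\QQ$. Such an extension is a \emph{governing field}. Let $\sP_{d,m}$ be the set of $p\equiv1\bmod4$ such that $\rk_4\CL^+(dp)=0$ and exactly $m$ of the $q_j$ are squares modulo $p$.

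\begin{conjecture}[Chan--Milovic]\label{conj}
Suppose that no $q_j$ is $3$ modulo $4$ and that $\rk_4\CL^+(d)=0$. Then the primes with $Q(\K_{d,p})=2$ have relative natural density $2^{1-t}$ in each non-empty $\sP_{d,m}$.
\end{conjecture}

For $m=t-1$ and $m=t-2$, Chan and Milovic \cite[Theorem 2]{CM} proved the conjecture and constructed a governing field. For smaller $m$ they obtained the upper bound $2^{-m}$. Sasaki \cite{Sasaki} has since evaluated $Q(K)$ by quartic residue symbols for some configurations of primes, but we know of no further case of the conjecture in the literature.

We shall work with finer families. Suppose that $\N\eps_d=-1$, as is the case in Conjecture~\ref{conj}. Let $R$ be the R\'edei matrix of $d$ over $\FF_2$, given by the Hilbert symbols $(-1)^{R_{jk}}=(q_k,d)_{q_j}$. For $e\in\FF_2^t$ put
\[
\sP(e)=\Big\{p\equiv1\bmod 4:\ \leg{q_j}{p}=(-1)^{e_j}\text{ for all }j\Big\},\qquad r(e)=\dim\ker(R+\diag e).
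\]
Then $\rk_4\CL^+(dp)=r(e)$ for all $p\in\sP(e)$, so $\sP_{d,m}$ is a union of sets $\sP(e)$ with $r(e)=0$. Take positive integers $x,y$ with $x^2-dy^2=-1$, and factor
\begin{equation}\label{eq:rho}
1+xi=\rho_1\cdots\rho_t\,z^2
\end{equation}
in $\ZZ[i]$, where $\rho_j$ has norm $q_j$ and odd real part. Define
\[
\sL_d=\QQ(i,\sqrt{\rho_1},\dots,\sqrt{\rho_t}),\qquad \sM_d=\sL_d(\sqrt{q_1},\dots,\sqrt{q_t}).
\]
The field $\sM_d$ is the normal closure of $\sL_d$.

\begin{theorem}\label{thm1}
Suppose that $\N\eps_d=-1$, $p\equiv1\bmod4$ and $\rk_4\CL^+(dp)=0$. Then $Q(\K_{d,p})=2$ if $\sL_d$ has a prime of degree one above $p$, and $Q(\K_{d,p})=1$ otherwise.
\end{theorem}

\begin{theorem}\label{thm2}
For every squarefree $d>1$, the map $\phi_d$ is Frobenian on the set of all primes with $\rk_4\CL^+(dp)=0$. If $\N\eps_d=-1$ and $r(e)=0$, then
\[
\lim_{X\to\infty}\frac{|\{p\in\sP(e):\ p\le X,\ Q(\K_{d,p})=2\}|}{|\{p\in\sP(e):\ p\le X\}|}=\frac1{2^{t-1}}.
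\]
In particular, Conjecture~\ref{conj} holds for all $m$, with governing field $\sM_d$.
\end{theorem}

Neither theorem assumes anything about $\rk_4\CL^+(d)$. Our next result drops the assumption on $\rk_4\CL^+(dp)$ as well.

\begin{theorem}\label{thm3}
Suppose that $\N\eps_d=-1$.
\begin{itemize}
\item[(i)] If $e\ne0$, the primes with $Q(\K_{d,p})=2$ have upper relative density at most $2^{1-t-r(e)}$ in $\sP(e)$.
\item[(ii)] Suppose that $r(e)=1$, and let $\sP'(e)$ be the set of $p\in\sP(e)$ with $\rk_8\CL^+(dp)=0$. Then $\sP'(e)$ has relative density $3/4$ in $\sP(e)$, and
\[
\lim_{X\to\infty}\frac{|\{p\in\sP'(e):\ p\le X,\ Q(\K_{d,p})=2\}|}{|\{p\in\sP'(e):\ p\le X\}|}=
\begin{cases}2^{1-t}/3&\text{if }e\ne0,\\ (2+2^{1-t})/3&\text{if }e=0.\end{cases}
\]
\end{itemize}
\end{theorem}

These three theorems are unconditional. They do not determine the density of $\phi_d^{-1}(2)$ among all primes, which we leave open. Our last theorem is conditional, and shows that the first assertion of Theorem~\ref{thm2} does not extend to the next $4$-rank. Bunyakovsky's conjecture states that an irreducible non-constant polynomial in $\ZZ[T]$, with positive leading coefficient and no fixed prime divisor, takes infinitely many prime values.

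\begin{theorem}\label{thm4}
Assume Bunyakovsky's conjecture. If $\N\eps_d=-1$ and $t\ge3$, then $\phi_d$ is not Frobenian on the set of $p\equiv1\bmod4$ with $\rk_4\CL^+(dp)=1$ and $\rk_8\CL^+(dp)=0$.
\end{theorem}

The method of \cite{CM} is to construct the narrow $2$-Hilbert class field of $\K_{d,p}$. We instead use the classical passage from a unit of norm $-1$ to a Gaussian integer; see \cite{HW} for a study of the underlying Diophantine equation. This reduces the problem to deciding whether one explicit ideal of $\K_{dp}$ is principal. In $4$-rank zero, genus characters decide this. In positive $4$-rank we also evaluate characters of order $4$ on the ideal, and find an analogue of the Jacobi--Kubota symbol of Friedlander and Iwaniec \cite{FI}. We treat it with the sieve of \cite{FIMR}, as Koymans \cite{Koymans} and Milovic \cite{Milovic} did for related symbols in their work on $16$-ranks. The idea of using spins to exclude governing fields is due to Koymans and Milovic \cite{KM}, who assumed a conjecture on short character sums.

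\section{Units and Gaussian integers}
\subsection{Genus theory and the unit index}
Let $n>1$ be squarefree. For a positive squarefree divisor $u$ of the discriminant of $\K_n$, let $\fr_u$ be the ideal of norm $u$. Let $V_n$ be the group, under multiplication modulo squares, of those $u$ with $(u,n)_\ell=1$ for all primes $\ell$. By R\'edei's theorem \cite{Redei} (see also \cite{FK}),
\[
|V_n|=2^{1+\rk_4\CL^+(n)},
\]
and the ideals $\fr_u$ with $u\in V_n$ represent exactly the squares of order at most $2$ in $\CL^+(n)$.

If $\N\eps_n=-1$, then $n\in V_n$. If $\N\eps_n=1$, let $u_n$ be the squarefree part of $\N(1+\eps_n)$. Since $\eps_n\N(1+\eps_n)=(1+\eps_n)^2$, we have
\begin{equation}\label{eq:un}
\eps_n\in u_n\K_n^{\times2},\qquad u_n\in V_n\setminus\{1,n\}.
\end{equation}
The following lemma is classical \cite{Kubota}.

\begin{lemma}\label{lem:Q}
The index $Q(\K_{d,p})$ is the number of subsets $J\subset\{d,p,dp\}$ for which $\prod_{n\in J}\eps_n$ is a square in $\K_{d,p}$. In such a product, the number of factors of norm $-1$ is $0$ or $3$.
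\end{lemma}
\begin{proof}
The square of a unit $\eta$ is, up to sign, the product of its three relative norms. Hence $\eta^2=\eps_d^{j_1}\eps_p^{j_2}\eps_{dp}^{j_3}$, and the exponents are all even exactly when $\eta\in\langle-1,\eps_d,\eps_p,\eps_{dp}\rangle$. This proves the first claim. The second holds because squares are totally positive.
\end{proof}

\subsection{The ideal attached to a sum of two squares}
Now suppose that no prime factor of $n$ is $3$ modulo $4$. Then $n\in V_n$, so \eqref{eq:un} shows that $\N\eps_n=-1$ whenever $\rk_4\CL^+(n)=0$. Put
\[
\GG(n)=\{A+Bi\in\ZZ[i]:\ A^2+B^2=n,\ A\text{ odd}\}.
\]
Each element of $\GG(n)$ is a product of one element of $\GG(q)$ for each prime $q\mid n$, and $\GG(q)$ has the form $\{\pm\rho,\pm\overline\rho\}$. For $\gamma=A+Bi\in\GG(n)$, define the ideal
\[
\fa_\gamma=(A,\ B+\sqrt n)\subset\OO_{\K_n}.
\]
The numbers $\sqrt n\pm B$ are coprime with product $A^2$. Hence $\N\fa_\gamma=|A|$ and $\fa_\gamma^2=(B+\sqrt n)$.

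If $\N\eps_n=-1$, take positive integers with $x^2-ny^2=-1$. As $1+xi$ has norm $ny^2$ and no rational prime factor, we can write $1+xi=\gamma_nz^2$ with $\N\gamma_n=n$. We have $\gamma_n\in\GG(n)$: this is automatic for even $n$, and for odd $n$ it holds because $x$ is even. In \eqref{eq:rho} we have $\gamma_d=\rho_1\cdots\rho_t$.

\begin{lemma}\label{lem:principal}
If $\N\eps_n=-1$, then $\eps_n\gamma_n$ is a square in $\K_n(i)$. For $\gamma\in\GG(n)$, the ideal $\fa_\gamma$ is principal if and only if $\N\eps_n=-1$ and $\gamma\in\{\pm\gamma_n,\pm\overline{\gamma_n}\}$.
\end{lemma}
\begin{proof}
Write $\sim$ for equality modulo squares in $\K_n(i)$. The unit $\eps=x+y\sqrt n$ is an odd power of $\eps_n$, and
\[
(1+i\eps)^2=2i\,\eps\,(1+xi),\qquad (B+\sqrt n+Ai)^2=2i\,\overline\gamma\,(B+\sqrt n).
\]
Since $2i=(1+i)^2$ and $\gamma\overline\gamma=n$, we get $\eps_n\sim\gamma_n$ and $B+\sqrt n\sim\gamma$. Elements of $\GG(n)$ are squarefree in $\ZZ[i]$, so two of them satisfy $\gamma'\sim\gamma$ exactly when $\gamma'\in\{\pm\gamma,\pm\overline\gamma\}$.

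If $\fa_\gamma=(\alpha)$, then $(B+\sqrt n)/\alpha^2$ is a unit of norm $-1$, and so $\gamma\sim\eps_n\sim\gamma_n$. Conversely, if $\gamma\sim\gamma_n$, then $(B+\sqrt n)/\eps_n=\pm\alpha^2$ with $\alpha\in\K_n$, and $\fa_\gamma=(\alpha)$.
\end{proof}

\subsection{The genus of $\fa_\gamma$}
For $a\mid n$, let $\chi_a$ be the even quadratic Dirichlet character attached to $\K_a$. The characters $\chi_q\circ\N$, for primes $q\mid n$, generate the quadratic characters of $\CL^+(n)$. We call $\gamma\in\GG(n)$ \emph{admissible} if $\chi_q(\re\gamma)=1$ for all $q\mid n$, that is, if the narrow class of $\fa_\gamma$ is a square. By Lemma~\ref{lem:principal}, $\gamma$ is admissible whenever $\fa_\gamma$ is principal. Since $n\equiv B^2\bmod A$, we always have
\begin{equation}\label{eq:prod}
\prod_{q\mid n}\chi_q(\re\gamma)=1.
\end{equation}
For $\rho\in\GG(q)$ and $w\in\GG(n')$ with $q\nmid n'$, put $\lambda_\rho(w)=\chi_q(\re(\rho w))$.

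\begin{lemma}\label{lem:lambda}
The symbol $\lambda_\rho(w)$ is multiplicative in $w$, and $\lambda_{\overline\rho}(w)=\lambda_\rho(\overline w)=\chi_q(n')\lambda_\rho(w)$. If $p\ne q$ and $\pi\in\GG(p)$, then $\lambda_\rho(\pi)$ is the quadratic residue symbol $\leg{\rho}{\overline\pi}$ of $\ZZ[i]$.
\end{lemma}
\begin{proof}
Let $q$ be odd. Modulo $\rho$ we have $2\re(\rho w)\equiv2\re(\rho)\overline w$, and $\chi_q(\re\rho)=1$ by \eqref{eq:prod}. Hence $\lambda_\rho(w)=\leg{\overline w}{\rho}$. If $q=2$, then $w=u+vi$ with $v$ even, and $\lambda_{1\pm i}(w)=\chi_2(u\mp v)$. The map $w\mapsto u\mp v$ is multiplicative modulo $8$ on the Gaussian integers congruent to $1$ modulo $2$. In both cases $\lambda_\rho$ extends to a character that equals $\chi_q$ on rational integers, which gives the first sentence. Finally, \eqref{eq:prod} applied to $\rho\pi$ gives $\lambda_\rho(\pi)=\lambda_\pi(\rho)=\leg{\overline\rho}{\pi}=\leg{\rho}{\overline\pi}$.
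\end{proof}

For $u\mid n$, let $\gamma^{(u)}$ be obtained from $\gamma$ by conjugating its factors above the primes dividing $u$.

\begin{lemma}\label{lem:adm}
If $\N\eps_n=-1$, the admissible elements of $\GG(n)$ are the $\pm\gamma_n^{(u)}$ with $u\in V_n$. In particular, if $\rk_4\CL^+(n)=0$, then $\fa_\gamma$ is principal for every admissible $\gamma$.
\end{lemma}
\begin{proof}
Every element of $\GG(n)$ is $\pm\gamma_n^{(u)}$ for some $u\mid n$. By Lemma~\ref{lem:lambda}, passing from $\gamma$ to $\gamma^{(u)}$ multiplies $\chi_q(\re\gamma)$ by $\chi_q(u)$ if $q\nmid u$, and by $\chi_q(n/u)$ if $q\mid u$. In either case the factor is $(u,n)_q$, while $(u,n)_\ell=1$ for $\ell\nmid n$. As $\gamma_n$ is admissible, the first claim follows. If the $4$-rank is zero, then $V_n=\{1,n\}$, and we apply Lemma~\ref{lem:principal}.
\end{proof}

\subsection{Criterion for $Q(\K_{d,p})=2$}
\begin{prop}\label{prop:crit}
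Suppose that $\N\eps_d=-1$ and $p\in\sP(e)$. Then $Q(\K_{d,p})\le2$, with equality if and only if
\begin{itemize}
\item[(a)] $\fa_{\gamma_d\pi}$ is principal in $\K_{dp}$ for some $\pi\in\GG(p)$, or
\item[(b)] $\N\eps_{dp}=1$ and $u_{dp}\in\{d,p\}$.
\end{itemize}
Case (b) occurs only if $e=0$. Moreover, $\gamma_d\pi$ is admissible if and only if $\overline\pi$ splits completely in $\sL_d$.
\end{prop}
\begin{proof}
We have $\N\eps_p=-1$. If $\N\eps_{dp}=1$, the only possible non-empty $J$ in Lemma~\ref{lem:Q} is $\{dp\}$. By \eqref{eq:un}, it occurs exactly in case (b). In that case $p\in V_{dp}$, which means that $e=0$.

If $\N\eps_{dp}=-1$, the only candidate is $\eps_d\eps_p\eps_{dp}$. Being positive, it is a square in $\K_{d,p}$ exactly when it is a square in $\K_{d,p}(i)$. By Lemma~\ref{lem:principal}, this means that $\gamma_d\gamma_p\gamma_{dp}\in\langle d,p\rangle\QQ(i)^{\times2}$. Equivalently, one of $\gamma_d\gamma_p$ and $\gamma_d\overline{\gamma_p}$ lies in $\{\pm\gamma_{dp},\pm\overline{\gamma_{dp}}\}$, which is (a).

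Since $\gamma_d$ is admissible, Lemma~\ref{lem:lambda} gives $\chi_{q_j}(\re(\gamma_d\pi))=\lambda_{\rho_j}(\pi)=\leg{\rho_j}{\overline\pi}$. The condition at $p$ follows from the others by \eqref{eq:prod}.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
\subsection{The governing field}
Theorem~\ref{thm1} follows from Proposition~\ref{prop:crit} and Lemma~\ref{lem:adm} with $n=dp$; case (b) is excluded because $\N\eps_{dp}=-1$.

For the first assertion of Theorem~\ref{thm2}, it remains to treat the cases $\N\eps_d=1$ and $p\equiv3\bmod4$. Then at least one of the three units has norm $1$. By Lemma~\ref{lem:Q} and \eqref{eq:un}, the index counts the sets $J$ with $\N\eps_n=1$ for all $n\in J$ and $\prod_{n\in J}u_n\in\langle d,p\rangle\QQ^{\times2}$. For $n\in\{p,dp\}$ the group $V_n$ has order $2$, so it determines $\N\eps_n$ and $u_n$. Whether $u$ or $up$, with $u\mid2d$, belongs to $V_n$ is decided by $p\bmod 4$ and by the Hilbert symbols at the primes dividing $2d$. So in these cases $\phi_d(p)$ depends only on $p\bmod8d$.

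\subsection{Computation of densities}
From now on, $\N\eps_d=-1$. For $p\in\sP(e)$ let
\[
W=\{a\in V_{dp}:\ a\mid d\},
\]
a subgroup of index $2$ in $V_{dp}$. Since $(a,dp)_{q_j}=(a,d)_{q_j}(a,p)_{q_j}$, taking exponent vectors identifies $W$ with $\ker(R+\diag e)$. Thus $W$ depends only on $e$, and $\rk_4\CL^+(dp)=r(e)$, as stated in the introduction. Note that $d\in W$ if $e=0$.

Let $\sS(e)$ be the set of $p\in\sP(e)$ for which $\gamma_d\pi$ is admissible for some $\pi\in\GG(p)$.

\begin{lemma}\label{lem:dens}
The relative density of $\sS(e)$ in $\sP(e)$ is $2^{1-t}$ if $e\ne0$, and $2^{-t}$ if $e=0$. For $e\neq0$ and $p\in\sS(e)$, the element $\pi$ is unique up to sign.
\end{lemma}
\begin{proof}
The $2t$ numbers $\rho_j,\overline{\rho_j}$ are independent in $\QQ(i)^\times/\QQ(i)^{\times2}$; for $q_j=2$ this uses that $i$ is not a square. By the Chebotarev Density Theorem, the vector $\big(\leg{\rho_j}{\overline\pi}\big)_j$ is equidistributed in $\{\pm1\}^t$ as $\pi$ runs over the Gaussian primes above $\sP(e)$. Conjugating $\pi$ multiplies its $j$th entry by $(-1)^{e_j}$. Hence, if $e\ne0$, at most one of the two primes above $p$ splits completely in $\sL_d$. If $e=0$, both do or neither does.
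\end{proof}

As $r(e)=0$ forces $e\ne0$, Theorem~\ref{thm1} and Lemma~\ref{lem:dens} complete the proof of Theorem~\ref{thm2}.

\section{The spin of $\fa_\gamma$}
Let $p\in\sS(e)$, put $D=dp$, and let $\gamma=\gamma_d\pi=A+Bi$ be admissible. For $a\in W$, the genus character $\chi_a\circ\N$ takes the value $(a,D)_q=1$ on each $\fr_q$. It is therefore the square of a character $\psi_a$ of $\CL^+(D)$. Define
\[
s_a(\gamma)=\psi_a(\fa_\gamma).
\]
Since the class of $\fa_\gamma$ is a square, this is $\pm1$, it is independent of the choice of $\psi_a$, and it is multiplicative in $a$. Also, $\psi_a$ is trivial on $\fa_\gamma^2=(B+\sqrt D)$, whose generator has negative norm. Hence
\begin{equation}\label{eq:real}
\psi_a\text{ is trivial on all principal ideals when }p\in\sS(e).
\end{equation}
In particular, $s_a(\gamma)=1$ if $\fa_\gamma$ is principal.

\subsection{A Jacobi--Kubota symbol}
Fix $a\in W\setminus\{1\}$, and put $F=\QQ(\sqrt{-a})$ and $E=F(i)$. Let $\tau$ generate $\Gal(E/F)$, and write $x\mapsto\widetilde x$ for the conjugation of $F$. Let $S$ be a finite set of primes containing those dividing $2d$.

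In this section and the next, divisibility and coprimality refer to $S$-integers, and Jacobi symbols $\leg{\beta}{\alpha}_L$ in a number field $L$ omit the primes above $S$. For non-zero coprime $\alpha,\beta$, Hilbert reciprocity gives
\[
\leg{\beta}{\alpha}_L\leg{\alpha}{\beta}_L=(\alpha,\beta)_S,
\]
the product of the Hilbert symbols at the places above $S\cup\{\infty\}$. If $L'/L$ is finite and $\beta\in L$, then $\leg{\beta}{\alpha}_{L'}=\leg{\beta}{\N_{L'/L}\alpha}_L$.

An $S$-integer of $E$ has the form $\Omega=x+iy$ with $S$-integers $x,y\in F$. For $x\ne0$ put
\[
\kappa(\Omega)=\leg yx_F.
\]
This is non-zero exactly when $\Omega$ and $\tau\Omega$ are coprime.

\begin{lemma}\label{lem:twist}
Let $\Omega=x+iy$ and $\omega=x'+iy'$ be $S$-integers, and write $\Omega\omega=x''+iy''$. Suppose that $xyy''\ne0$, and that $x'$ and $x''/x$ are non-zero squares at every place of $F$ above $S$. Then
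\[
\kappa(\Omega\omega)=\kappa(\Omega)\kappa(\omega)\leg{\tau\omega}{\Omega}_E.
\]
\end{lemma}
\begin{proof}
Both sides vanish unless $\Omega\omega$ is coprime to $\tau(\Omega\omega)$, so assume that it is. Suppose first that $y$ is coprime to $x'$. Then $x''=xx'-yy'$ is coprime to $x'$, to $y$ and to $\nu=x^2+y^2$. From $xx''+yy''=x'\nu$ we get $\kappa(\Omega\omega)=\leg{x'y\nu}{x''}$. Reciprocity gives
\[
\leg{x'}{x''}=\leg{-yy'}{x'}=\leg y{x'}\kappa(\omega),\qquad
\leg y{x''}=\leg{xx'}y(x,y)_S=\leg y{x'}\kappa(\Omega).
\]
Since $x''\equiv x\cdot\tau\omega\bmod\Omega$, it also gives
\[
\leg\nu{x''}=\leg{x''}\Omega_E(x,\nu)_S=\leg{\tau\omega}\Omega_E\leg x\nu(x,\nu)_S=\leg{\tau\omega}\Omega_E\leg{y^2}x=\leg{\tau\omega}\Omega_E.
\]
The product of these three identities is the claim.

In general, choose $y_1\in\OO_F$ close to $0$ at the places above $S$, subject to the following congruences. At each prime outside $S$ dividing $x'\N_{E/F}(\Omega\omega)$, take $y_1\equiv1$ if the prime divides $y$, and $y_1\equiv0$ otherwise. Put $\omega_1=1+iy_1$. Then $\Omega\omega\omega_1$ is coprime to its conjugate under $\tau$, and $y+xy_1$ is coprime to $x'$. So the first case applies to the pairs $(\Omega\omega,\omega_1)$, $(\Omega\omega_1,\omega)$ and $(\Omega,\omega_1)$. We compare the two resulting expressions for $\kappa(\Omega\omega\omega_1)$, using $\leg{\tau\omega}{\omega_1}=\leg{\omega_1}{\tau\omega}=\leg{\tau\omega_1}{\omega}$, and obtain the lemma.
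\end{proof}

\subsection{Comparison of $s_a$ with $\kappa$}
The number $i\gamma$ is a norm from $E$ to $\QQ(i)$. To see this, let $q\mid D$ be odd, and let $\rho$ be the prime above $q$ dividing $\gamma$. We have $i\gamma\equiv2iA\bmod\overline\rho$ and $i\overline\gamma\equiv2iA\bmod\rho$, and these are non-zero squares by admissibility. Hence $(i\gamma,a)_{\overline\rho}=1$ and $(i\gamma,a)_\rho=(D,a)_q(i\overline\gamma,a)_\rho=1$. The symbols at the other odd primes are trivial, so the product formula and Hasse's norm theorem apply.

We call $\Omega\in E$ a \emph{parameter} for $\gamma=\gamma_d\pi$ if $p\notin S$, $\N_{E/\QQ(i)}\Omega=i\gamma$, and $\Omega$ generates a prime ideal of the ring of $S$-integers. Put $\QQ_S=\prod_{\ell\in S}\QQ_\ell$ and $E_S=E\otimes\QQ_S$.

\begin{prop}\label{prop:spin}
There is an open subset of $E_S^\times$ of full measure, each point of which has a neighbourhood where $s_a(\gamma)\kappa(\Omega)$ takes the same value for all parameters $\Omega$ of admissible elements $\gamma=\gamma_d\pi$.
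\end{prop}
\begin{proof}
Let $\Omega=x+iy$ be a parameter, and write $\N$ and $\Tr$ for the norm and trace of $F/\QQ$. Then
\[
A=\Tr(x\widetilde y),\qquad B=\N y-\N x.
\]
Put $C=\N x+\N y$, and define $z\in\QQ$ by $2x\widetilde y=A+z\sqrt{-a}$. Then $C^2-D=az^2$. Thus $\mu=C+\sqrt D$ is totally positive, and its conjugate $\mu'$ satisfies $\mu\mu'=az^2$. Outside $S$, only the ramified prime above $p$ can divide both $\mu$ and $\mu'$. It follows that $\mu$ has even valuation everywhere outside $S$. So the character $\chi_\mu$ of $\K_D(\sqrt\mu)/\K_D$ is unramified outside $S$, including at infinity.

We take the open set on which the polynomial $Az\,\N x\,\N y\,\Tr x$ is invertible in $\QQ_S$.

\textbf{Constructing $\psi_a$.}
Conjugation over $\QQ$ multiplies both $\psi_a$ and $\chi_\mu$ by $\chi_a\circ\N$. Hence $\psi_a\chi_\mu$ is invariant. As $\K_D/\QQ$ is cyclic, there is a Dirichlet character $\varphi$ with
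\begin{equation}\label{eq:psi}
\psi_a=\chi_\mu\cdot(\varphi\circ\N).
\end{equation}
After multiplying $\varphi$ by $\chi_D$ if necessary, it is unramified outside $S$, and then $\varphi^2=\chi_a$. By \eqref{eq:real}, $\varphi$ is even.

Let $\Omega$ vary in a small neighbourhood of a point of our open set. Then $D$ changes by a square close to $1$ in $\QQ_S$, which identifies the algebras $\K_D\otimes\QQ_S$. Under this identification, the square class of $\mu$ and the $S$-part of $\fa_\gamma$ are constant. Choose $\varphi$ for one parameter in the neighbourhood. For every other parameter, the right side of \eqref{eq:psi} is again unramified everywhere and has square $\chi_a\circ\N$, so it may be used as $\psi_a$.

Let $\fa'$ be the part of $\fa_\gamma$ prime to $S$. The value of $\psi_a$ on the $S$-part of $\fa_\gamma$ is constant in the neighbourhood. So is $\varphi(\N\fa')$, because $\varphi$ is even and has order dividing $4$. It remains to show that $\chi_\mu(\fa')\kappa(\Omega)$ is locally constant.

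\textbf{Evaluating $\chi_\mu(\fa')$.}
Write $x=gx_1$ and $A=gA_1$, where $g$ is the largest positive integer without factors in $S$ that divides $x$. As $x$ and $y$ are coprime, $g$ is coprime to $\N y$, and $\N x_1$ is coprime to $A_1\Tr x_1$. Since $A_1\equiv y\Tr x_1\bmod x_1$, we have
\begin{equation}\label{eq:kap}
\kappa(\Omega)=\leg{\N y}g\leg{A_1\Tr x_1}{\N x_1}
\end{equation}
in terms of rational Jacobi symbols.

Let $\fl\mid\fa'$ be a prime above $\ell$. Then $\mu\equiv2\N x$ and $\mu'\equiv2\N y$ modulo $\fl$. Therefore $\chi_\mu(\fl)=\leg{2\N x_1}\ell$ if $\ell\nmid g$, and $\chi_\mu(\fl)=\leg{2a\N y}\ell$ if $\ell\mid g$. If $\ell$ divides both $g$ and $A_1$, the two symbols agree, since $4\N x_1\N y=A_1^2+a(z/g)^2$. Thus
\[
\chi_\mu(\fa')=\leg{2a\N y}g\leg{2\N x_1}{A_1}.
\]
We multiply this by \eqref{eq:kap} and apply reciprocity. As $4\N x_1-(\Tr x_1)^2$ is $a$ times a square, we have $\leg{\N x_1}{\Tr x_1}=\leg a{\Tr x_1}$. We obtain
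\[
\chi_\mu(\fa')\kappa(\Omega)=\leg2A\leg a{\Tr x}(\N x_1,A_1\Tr x_1)_S=(2,A)_S\,(a,\Tr x)_S\,(\N x,A\Tr x)_S.
\]
The first entries are positive, so the real place contributes nothing. The right side is therefore locally constant.
\end{proof}

\section{The oscillation of $\kappa$}
Let $f$ be a multiple of $16d$ whose prime factors are exactly the primes in $S$. A \emph{cell} of level $f$ is a coset $\UU$ of $1+f\prod_{\ell\in S}(\OO_E\otimes\ZZ_\ell)$ in $E_S^\times$. We call $\UU$ \emph{small} if, for $x+iy\in\UU$, both $x$ and $y$ are invertible and have constant square class in $F\otimes\QQ_S$.

Fix a small cell $\UU$. Each $S$-integer $\Omega\in\UU$ satisfies $(\Omega)=\fb\fn$, where $\fb$ is a fixed fractional ideal supported above $S$. The ideal $\fn$ runs over the integral ideals in one ray class modulo $f$. The units of $E$ congruent to $1$ modulo $f$ form an infinite cyclic group $\langle\eta\rangle$, and $\kappa(\Omega\eta^2)=\kappa(\Omega)$ by Lemma~\ref{lem:twist}. So we may define
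\[
c_\fn=\tfrac12\big(\kappa(\Omega)+\kappa(\Omega\eta)\big)
\]
on this ray class. We put $c_\fn=0$ elsewhere.

\begin{prop}\label{prop:osc}
There is $\delta>0$ such that $\sum_{\N\PP\le X}c_\PP\ll X^{1-\delta}$, where $\PP$ runs over the primes of $E$.
\end{prop}

By \cite[Proposition 5.2]{FIMR}, this conclusion holds for any bounded sequence indexed by the ideals of a number field, provided that for some $\vartheta,\theta>0$ we have
\begin{align}
\sum_{\N\fn\le X,\ \fd\mid\fn}c_\fn&\ll X^{1-\vartheta+o(1)},\label{eq:I}\\
\sum_{\N\fm\le Y}\sum_{\N\fn\le Z}v_\fm w_\fn c_{\fm\fn}&\ll(Y^{-\theta}+Z^{-\theta})(YZ)^{1+o(1)},\label{eq:II}
\end{align}
uniformly in the ideal $\fd$ and in coefficients $v_\fm,w_\fn$ bounded by $1$. We deduce both estimates from a standard bilinear bound (compare \cite{FI,FIMR}). Write $\|\alpha\|$ for the largest absolute value of a conjugate of $\alpha$.

\begin{lemma}\label{lem:bil}
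Let $L$ be a number field of degree $n\ge2$, and let $1\le T\le U$. For coefficients bounded by $1$ and supported on non-zero $\alpha,\beta\in\OO_L$,
\[
\Sigma:=\sum_{\|\alpha\|\le T}\sum_{\|\beta\|\le U}v_\alpha w_\beta\leg\beta\alpha_L\ll T^{n-1/4}U^{n+o(1)}.
\]
\end{lemma}
\begin{proof}
Let $k=n+2$. Apply H\"older's inequality in $\alpha$ with exponent $k$, and collect the products $\xi=\beta_1\cdots\beta_k$, each of which arises $U^{o(1)}$ times. The Cauchy--Schwarz inequality in $\xi$ then gives
\[
|\Sigma|^{2k}\ll T^{2n(k-1)}U^{nk+o(1)}\sum_{\alpha,\alpha'}\Big|\sum_{\|\xi\|\le U^k}\leg\xi{\alpha\alpha'}\Big|.
\]
There are $O(T^{n+o(1)})$ pairs for which $(\alpha\alpha')$ is a square outside $S$. For the other pairs the symbol has mean zero modulo $\alpha\alpha'$. The lattice $\alpha\alpha'\OO_L$ has a fundamental domain of diameter $O(T^2)$, so the inner sum is then $O(T^2U^{nk-k})$. The double sum is thus $O(T^nU^{nk+o(1)})$. The lemma follows, since $n/2k\ge1/4$.
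\end{proof}

For each ray class modulo $f$, fix a prime $\fc'$ in it and a prime $\fc''$ in its inverse, lying above distinct rational primes that split completely in $E$. Let $N_0$ be the product of all these rational primes. We reset $c_\fn$ to $0$ unless $\fn$ is coprime to $N_0$, which changes only finitely many $c_\PP$.

\subsection{Linear sums}
By the trivial bound $O(X/\N\fd)$, we may assume that $\N\fd\le X^{1/200}$. Choose $\Omega$ in the standard fundamental domain for $\langle\eta^2\rangle$ in $E\otimes\mathbb R\cong\mathbb C^2$. The left side of \eqref{eq:I} becomes $\frac12\sum\leg yx_F$, where $x+iy$ lies in the dilate by $X^{1/4}$ of a fixed bounded region with piecewise smooth boundary.

After scaling by a fixed integer supported on $S$, we have $x,y\in\OO_F$. This changes the symbol only by a function of $x$. The remaining conditions on $(x,y)$ are congruences modulo a rational integer of size $O(\N\fd)$.

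Cut the $x$-plane and the $y$-plane into squares of side $X^{1/4-1/200}$. The products of squares that meet the boundary contribute $O(X^{1-1/200})$. There are $O(X^{4/200})$ other products in the region. In each of them, fix the residues of $x$ and $y$ and apply Lemma~\ref{lem:bil} with $L=F$. The total is
\[
\ll X^{1-1/200}+(\N\fd)^4X^{4/200}X^{15/16+o(1)}\ll X^{1-1/200}.
\]
This proves \eqref{eq:I}.

\subsection{Bilinear sums}
We may fix the ray classes of $\fm$ and $\fn$, with product equal to the class attached to $\UU$, and take both ideals coprime to $N_0$. Let $\fc',\fc''$ be the primes chosen for the class of $\fn$. Write
\[
\fb\fc'\fm=(\Omega'),\qquad\fc''\fn=(\omega),\qquad\fc'\fc''=(\omega_0),
\]
with $\Omega'\in\UU$ and $\omega\equiv\omega_0\equiv1\bmod f$. Multiplying by powers of $\eta$, we can arrange that $\|\Omega'\|\ll Y^{1/4}$ and $\|\omega\|\ll Z^{1/4}$. The element $\Omega=\Omega'\omega/\omega_0$ lies in $\UU$ and generates $\fb\fm\fn$. Lemma~\ref{lem:twist}, applied to both sides of $\Omega\omega_0=\Omega'\omega$, gives
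\[
\kappa(\Omega)\kappa(\omega_0)\leg{\tau\omega_0}{\fm\fn}=\kappa(\Omega')\kappa(\omega)\leg{\tau\omega}{\Omega'}.
\]
The same holds with $\Omega\eta$ and $\Omega'\eta$ in place of $\Omega$ and $\Omega'$. The factors involving $\omega_0$ are $\pm1$. Hence $c_{\fm\fn}$ is the product of a bounded function of $\fm$, a bounded function of $\fn$, and the symbol $\leg{\tau\omega}{\Omega'}=\leg{\Omega'}{\tau\omega}$. After clearing the fixed denominator of $\Omega'$, Lemma~\ref{lem:bil} with $L=E$ gives \eqref{eq:II} with $\theta=1/16$. This proves Proposition~\ref{prop:osc}.

\section{Proof of Theorem \ref{thm3}}
\subsection{Equidistribution of the spins}\label{sec:equi}
\begin{prop}\label{prop:equi}
Let $\gamma_d\pi_0$ be admissible, with $\N\pi_0\in\sP(e)$. As $\pi$ runs over the Gaussian primes of degree one with $\pi\equiv\pi_0\bmod16d$, the character $a\mapsto s_a(\gamma_d\pi)$ is equidistributed in the dual of $W$.
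\end{prop}
\begin{proof}
For all these $\pi$, we have $\N\pi\in\sP(e)$ and $\gamma_d\pi$ is admissible. We must show that $s_a$ has mean zero for each $a\ne1$. Each $\pi$ splits in $E$. So it suffices to average over the primes of degree one in the ray class modulo $16d$ of a prime $\PP_0$ of $E$ above one of them, say above $\pi_0$.

Choose $\Omega_0\in E$ with $\N_{E/\QQ(i)}\Omega_0=i\gamma_d\pi_0$, and put $\fb=(\Omega_0)\PP_0^{-1}$. Let $S$ contain the primes dividing $2d$ and those below $\fb$. Let $\UU_0\subset E_S^\times$ be the compact open set of local generators $\Omega$ of $\fb$ with $\Omega/\Omega_0\equiv1\bmod16d$. A prime $\PP$ outside $S$ lies in our ray class exactly when $\fb\PP=(\Omega)$ for some $\Omega\in\UU_0$. If $\PP$ has degree one, this $\Omega$ is a parameter for $\gamma_d\pi$, where $\pi=\pi_0\N_{E/\QQ(i)}(\Omega/\Omega_0)$.

Call a cell in $\UU_0$ \emph{good} if it is small and $s_a(\gamma)\kappa(\Omega)$ is constant on its parameters. By Proposition~\ref{prop:spin} and compactness, the proportion of good cells tends to $1$ as $f$ becomes divisible by high powers of all primes in $S$. The cells in $\UU_0$ map onto the ray classes modulo $f$ inside our class, with fibres of equal size. Hence the proportion of these ray classes that come from a good cell also tends to $1$.

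On such a ray class, $s_a(\gamma_d\pi)=\pm c_\PP$ with a fixed sign, and the mean is zero by Proposition~\ref{prop:osc}. The other ray classes contain an arbitrarily small proportion of the primes.
\end{proof}

Let $e\ne0$. By Proposition~\ref{prop:crit} and \eqref{eq:real}, if $Q(\K_{d,p})=2$, then $p\in\sS(e)$ and $s_a(\gamma_d\pi)=1$ for all $a\in W$. By Lemma~\ref{lem:dens} and Proposition~\ref{prop:equi}, these conditions define a set of relative density $2^{1-t-r(e)}$ in $\sP(e)$. This proves part (i).

\subsection{The $8$-rank when $r(e)=1$}
Now let $W=\{1,a\}$, and put $b=D/a$, so that $V_D=\{1,a,b,D\}$. For each prime $q\mid a$, the number $b$ is a square in $\ZZ_q^\times$. Put $\fpr ba=\prod_{q\mid a}\chi_q(\sqrt b)$, and define $\fpr ab$ in the same way. The next formula goes back to Scholz and R\'edei. We include a proof to fix the normalization.

\begin{lemma}\label{lem:quartic}
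We have $\psi_a(\fr_a)=\fpr ba$ and $\psi_a(\fr_b)=\fpr ab$.
\end{lemma}
\begin{proof}
The field $H$ cut out by $\psi_a$ is dihedral of degree $8$ over $\QQ$, and $H/\K_b$ is biquadratic. The non-trivial characters of $H/\K_b$ are $\chi_a\circ\N$ and two conjugate characters $\nu,\nu'$. We apply the product formula for $\nu$ to $\sqrt b$.

Above $b$, the character $\nu$ is unramified, $\sqrt b$ is a uniformizer, and Frobenius lies in $\Gal(H/\QQ(\sqrt a,\sqrt b))$. These places contribute $\psi_a(\fr_b)$. A prime $q\mid a$ splits in $\K_b$ and has ramification index $2$ in $H$. So $\nu$ is ramified at exactly one place above $q$, where it equals $\chi_q$ on units. These places contribute $\fpr ba$. The real places contribute $-1$ exactly when $H$ is not real, that is, they contribute $\psi_a((\sqrt D))=\psi_a(\fr_a\fr_b)$. This gives the first formula, and the second follows by symmetry.
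\end{proof}

The squares in $\CL^+(D)$ form a cyclic group, on which $\psi_a$ is the quadratic character. Its subgroup of order $2$ is generated by the classes of $\fr_a$ and $\fr_b$. Hence $p\in\sP'(e)$ if and only if $\fpr ba$ and $\fpr ab$ are not both $1$. In that case $\psi_a$ is injective on the squares.

Let $\theta_a$ be a Dirichlet character modulo $8a$ with $\theta_a^2=\chi_a$. Up to constant factors, our two symbols are $\theta_a(p)$ and the quartic residue symbol $\leg a\pi_4$. View them as Galois characters over $\QQ(i)$. Both have order $4$. Their product is not a product of the $\chi_{q_j}$, because $\QQ(i,\sqrt[4]a)/\QQ$ is not abelian. By the Chebotarev Density Theorem, each of the four pairs of signs has relative density $1/4$ in $\sP(e)$. So $\sP'(e)$ has relative density $3/4$.

On $\sS(e)$ the two signs agree, by \eqref{eq:real}. Thus $\sS(e)\cap\sP'(e)$ is cut out of $\sS(e)$ by $\theta_a(b)=-1$, a condition on $p\bmod16d$. Since $\Gal(\sM_d/\QQ(i))$ has exponent $2$, this condition holds for half of the primes in $\sS(e)$.

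\subsection{Computation of densities}
Suppose that $e\ne0$ and $p\in\sS(e)\cap\sP'(e)$. The narrow class of $\fa_{\gamma_d\pi}$ is a square of order dividing $4$. It is therefore trivial if $s_a(\gamma_d\pi)=1$. Together with Proposition~\ref{prop:crit}, this gives
\begin{equation}\label{eq:iff}
Q(\K_{d,p})=2\iff s_a(\gamma_d\pi)=1.
\end{equation}
Outside $\sS(e)$ the index is $1$. By Lemma~\ref{lem:dens} and Proposition~\ref{prop:equi}, the density in part (ii) is $2^{1-t}\cdot\frac12\cdot\frac12\cdot\frac43=2^{1-t}/3$.

Suppose that $e=0$, so that $a=d$ and $b=p$. If the two signs differ, then $(\sqrt D)$ is non-trivial in $\CL^+(D)$. Hence $\N\eps_D=1$, and $u_D\in\{d,p\}$ by \eqref{eq:un}, so the index is $2$. These primes have relative density $1/2$ in $\sP(0)$.

If both signs are $-1$, then $(\sqrt D)$ is trivial in $\CL^+(D)$, and $\N\eps_D=-1$. By Lemmas \ref{lem:principal} and \ref{lem:adm}, if $\gamma_d\pi$ is admissible, then $\fa_{\gamma_d\pi}$ or $\fa_{\gamma_d\overline\pi}$ is principal. So the index is $2$ exactly when $p\in\sS(0)$, which contributes $2^{-t-1}$. The density in part (ii) is $\frac43(\frac12+2^{-t-1})=(2+2^{1-t})/3$, as required.

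\section{Proof of Theorem \ref{thm4}}
\subsection{Choice of $e$}
We first find $e\ne0$ with $r(e)=1$. The multilinear polynomial $\det(R+\diag e)$ vanishes at $0$ and contains the monomial $e_1\cdots e_t$. It is therefore non-zero at some $e\ne0$. If it were non-zero at every $e\neq0$, it would equal $1+\prod_j(1+e_j)$, and all proper principal minors of $R$ would be $1$. As $R$ is symmetric and $t\ge3$, this would force $R$ to be the identity, whereas $R$ is singular.

So $r$ takes both the value $0$ and a positive value on $\FF_2^t\setminus\{0\}$. This set is connected under changes of one coordinate, and each such change alters $r$ by at most $1$. Hence $r$ takes the value $1$ there.

For this $e$, take a good cell $\UU$ of level $f$ as in Section~\ref{sec:equi}, with $\N\pi_0\in\sP'(e)$. By \eqref{eq:iff}, the values $\kappa(\Omega)$ and $\phi_d(p)$ determine each other for parameters $\Omega\in\UU$.

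\subsection{Primes with a fixed Frobenius class}
Suppose that $M\supset E$ is a governing field. Take a parameter $\Omega_1\in\UU$ whose prime $\PP_1$ lies above a large prime $p_1$. Let $L\supset E$ be the decomposition field of a prime of $M$ above $\PP_1$, let $\PP'$ be the prime of $L$ below it, and put $n=[L:\QQ]$. Choose an integer $f'$ prime to $p_1$ and divisible by $f$, by $n!$ and by the conductor of the cyclic extension $M/L$.

Let $\alpha\in L^\times$ be congruent to $1$ modulo $f'$, and suppose that $\alpha\PP'$ is a prime ideal of large prime norm $p$. By Artin reciprocity, $p$ and $p_1$ have the same Frobenius class in $M$. Also, $\Omega_1\N_{L/E}\alpha$ is a parameter in $\UU$ belonging to $p$. Hence
\begin{equation}\label{eq:const}
\kappa(\Omega_1\N_{L/E}\alpha)=\kappa(\Omega_1).
\end{equation}

We contradict this by letting $\alpha$ move along a line. Let $\ell$ be a large prime that splits completely in $M$. By approximation, choose $\beta\in L$ such that
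\begin{itemize}
\item $\beta\equiv1\bmod f'$, and the denominator of $\beta$ is exactly $\PP'$;
\item the $n$ images of $\beta$ in $\ZZ_\ell$ are distinct modulo $\ell$, except for one pair $\iota\beta,\iota'\beta$;
\item $\iota'=\iota\circ\tau$ on $E$, and $\iota\beta-\iota'\beta$ has valuation $1$.
\end{itemize}
Then $\beta$ generates $L$, and $P(T)=p_1\N_{L/\QQ}(\beta+f'T)$ lies in $\ZZ[T]$ and is irreducible over $\QQ$. It has no fixed prime divisor: its values are prime to $f'$, and it is a non-zero polynomial modulo every other prime, all of which exceed $n$. Write
\[
\Omega(T)=\Omega_1\N_{L/E}(\beta+f'T)=x(T)+iy(T),\qquad x,y\in F[T].
\]
Up to a factor that is a unit above $\ell$, the resultant $\Delta$ of $x$ and $y$ equals that of $\Omega(T)$ and $\tau\Omega(T)$. So $\Delta$ has valuation $1$ at one prime of $F$ above $\ell$, and valuation $0$ at the other.

Choose a finite set $S'\supset S\cup\{\ell\}$ such that $x,y$ have $S'$-integral coefficients, and such that $\Delta$ and the leading coefficient of $x$ are $S'$-units. Let $\zeta$ run over one root of each irreducible factor of $x$, counted with multiplicity. Each $y(\zeta)$ is an $S'$-unit. For $h\in\ZZ$ with $x(h)\ne0$, the primes outside $S'$ contribute to $\leg{y(h)}{x(h)}_F$ the factor
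\[
\prod_\zeta\leg{y(\zeta)}{h-\zeta}_{F(\zeta)}=\prod_\zeta\big(y(\zeta),h-\zeta\big)_{S'},
\]
where these Jacobi symbols omit $S'$. It follows that, whenever $P(h)$ is a large prime,
\[
\kappa(\Omega(h))=\prod_{q\in S'}g_q(h),
\]
where each $g_q$ is a locally constant sign on the non-empty open set $\{h\in\ZZ_q:\ x(h)\ne0,\ P(h)\in\ZZ_q^\times\}$.

Consider $q=\ell$. Among the places above $\ell$ of all the fields $F(\zeta)$, exactly one divides the corresponding $y(\zeta)$. It has degree one, and the valuation there is $1$. Hence, for a fixed $\zeta_0\in\FF_\ell$, we have $g_\ell(h)=\leg{h-\zeta_0}\ell$ whenever $P(h)\N x(h)$ is a unit at $\ell$. This excludes at most $2n$ residues, so $g_\ell$ takes both signs.

By the Chinese Remainder Theorem, there is an arithmetic progression of $h$ on which $P$ has no fixed prime divisor and $\prod_qg_q(h)=-\kappa(\Omega_1)$. Bunyakovsky's conjecture gives infinitely many $h$ in this progression with $P(h)$ prime. For these, $\alpha=\beta+f'h$ contradicts \eqref{eq:const}. This proves Theorem~\ref{thm4}.

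\end{document}
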